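\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\tf}{\textsc{f}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[A martingale proof of disorder relevance]{A martingale proof of disorder relevance\\ for the pinned lattice free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
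Giacomin and Lacoin proved that the disordered pinning model for the free field on $\bbZ^d$, $d\ge3$, has the same critical point as the annealed model, and that its free energy is quadratic near this point. We give a short proof, valid for general disorder, which also yields the sharp constant. The disorder is added one site at a time, with a small correction that turns the successive Gibbs measures into a martingale. The lower bound then reduces to Gaussian tail estimates in a single box.
\end{abstract}

\maketitle

\section{Introduction}

Impurities can change the way a system goes through a phase transition. The Harris criterion \cite{H} predicts when they do, in which case disorder is called \emph{relevant}, but it does not predict the new critical behavior. The criterion has been tested in detail on the pinning of one dimensional interfaces, see \cite{G}.

When the interface is a lattice free field in dimension $d\ge3$, the new behavior can be computed. After first results of Coquille and Mi\l o\'s \cite{CM}, Giacomin and Lacoin \cite{GL1} showed that the quenched and annealed critical points coincide, and that disorder smooths the first order transition of the pure model. They bounded the free energy above by a multiple of $h^2$, where $h$ is the distance to the critical point. Their lower bound is of the same order for Gaussian disorder, and is $h^{66d}$ in general. Later \cite{GL2} they found the exact quadratic asymptotics for disorder with all exponential moments.

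In both papers the difficult half of the free energy estimate is the lower bound. This note gives a new proof, in two parts.
\begin{enumerate}
\item We bound the quenched free energy below in terms of one-site contact probabilities along a martingale of Gibbs measures.
\item We show that these probabilities are nearly deterministic when the field is high. Thanks to the martingale property, exceptional events need only be estimated for the free field without disorder.
\end{enumerate}
We do not treat $d=2$, for which we refer to \cite{L}.

\section{Model and results}

\subsection{The model and its free energy}
Let $d\ge3$ and $V=V_N:=\{1,\dots,N-1\}^d$. The free field $\bP_N$ is the probability measure on $\mathbb R^V$ with density proportional to
\[
\exp\Big(-\frac12\sum_{\{x,y\}}(\phi_x-\phi_y)^2\Big),
\]
where the sum is over the edges of $\bbZ^d$ and $\phi=0$ outside $V$. We say that $x$ is a \emph{contact} if $\delta_x:=\ind_{[-1,1]}(\phi_x)$ equals one. The integral of $f$ against a law $\mu$ of the field is written $\mu[f]$.

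The disorder $(\omega_x)_{x\in\bbZ^d}$, of law $\bbP$, is IID and centered, with unit variance. Set $\lambda(\beta):=\log\bbE[e^{\beta\omega_0}]$. As in \cite{GL1}, we assume that for some $\bar\beta\in(0,\infty]$ both $\lambda(2\beta)$ and $\lambda(-\beta)$ are finite for all $\beta\in(0,\bar\beta)$. For such $\beta$ let
\[
\xi_x:=e^{\beta\omega_x-\lambda(\beta)},\qquad v:=\Var(\xi),\qquad A:=\bbE[1/\xi],
\]
where $\xi:=\xi_0$. Then $\bbE[\xi]=1$, $0<v<\infty$ and $1<A<\infty$. Since the range of $\beta$ is open, we also have $\bbE[\xi^t]<\infty$ for some $t>2$.

The partition function and the free energy are
\begin{equation}\label{eq:F}
Z_N:=\bP_N\Big[\prod_{x\in V}(e^h\xi_x)^{\delta_x}\Big],\qquad
\tf(\beta,h):=\lim_{N\to\infty}\frac1{N^d}\,\bbE\log Z_N .
\end{equation}
In \cite{GL1} the product is over $\{1,\dots,N\}^d$, which changes $\bbE\log Z_N$ by $O(N^{d-1})$. The limit exists by \cite{CM}. We do not need this fact, since our bounds apply to both the inferior and the superior limit.

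\subsection{The main result}

\begin{theorem}\label{th:main}
Let $d\ge3$.
\begin{itemize}
\item[(i)] For every $\beta\in(0,\bar\beta)$,
\begin{equation}\label{eq:sharp}
\lim_{h\searrow0}\frac{\tf(\beta,h)}{h^2}=\frac1{2v}.
\end{equation}
There are $c,C>0$, depending on $\beta$, $d$ and $\bbP$, such that $ch^2\le\tf(\beta,h)\le Ch^2$ for all $h\in(0,1)$.
\item[(ii)] If $\omega$ is Gaussian, then $\tf(\beta,h)\le\min(h,h^2/(2\beta^2))$ for all $\beta,h>0$, and there is $C(d)>0$ such that
\begin{equation}\label{eq:unif}
\tf(\beta,h)\ge C(d)\min\big(h,\,h^2/\beta^2\big)\qquad\text{for all }\beta\in(0,1],\ h>0 .
\end{equation}
\end{itemize}
\end{theorem}

Since $\bbE[Z_N]\le1$ for $h\le0$, the critical point $\inf\{h:\tf(\beta,h)>0\}$ is therefore zero.

\begin{rem}
The main theorem of \cite{GL1} (Theorem 2.2, in the arXiv numbering) asserts that $h^{66d}\le\tf\le Ch^2$ in general, and that $c(\beta,d)h^2\le\tf\le h^2/\beta^2$ in the Gaussian case, with $c(\beta,d)\ge C(d)/\beta^2$ for $\beta\le1$. It is stated for $h\in(0,1)$, but two of its assertions must be read for small $h$, as they are in Propositions 5.1 and 6.3 there. Indeed, $\tf\ge h^{66d}$ contradicts the Gaussian upper bound when $\beta=2$ and $h$ is near $1$, and $\tf\ge C(d)h^2/\beta^2$ contradicts $\tf\le h$ when $h>\beta^2/C(d)$. Theorem~\ref{th:main} gives the first for small $h$, and the second for all $h\le\beta^2$, which is the best range up to a constant. It gives all the other assertions for every $h\in(0,1)$.
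\end{rem}

\subsection{Earlier proofs, sketch of the argument and structure of the paper}

\subsubsection{On the upper bound}
A quadratic upper bound is obtained in \cite{GL1} by fractional moments. The limit \eqref{eq:sharp} is Theorem~1.1 of \cite{GL2}, where it is observed that the sharp upper bound holds for any law of the contact set. We derive that bound by Morita's device \cite{M} of subtracting a centered function of the disorder before annealing.

\subsubsection{On the lower bound}
The guiding picture comes from \cite{GL1}. Lift the field to a large height $u$, where contacts have a small probability $p$. If contacts were independent, the free energy would be about $hp-vp^2/2$, which is largest for $p=h/v$. To justify this, \cite{GL1} and \cite{GL2} first reduce to a finite box by super-additivity. Then \cite{GL1} uses coarse graining and replica coupling, with a separate argument for non Gaussian disorder, while \cite{GL2} uses a finite range decomposition of the field over overlapping boxes.

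We use none of these tools. We insert the weights one at a time, replacing $\xi_x$ by $a_x\xi_x$, where $a_x$ depends on the earlier weights and is chosen so that the Gibbs measure does not change on average. Jensen's inequality removes the factors $a_x$ and leaves a contribution of about $hm_x-vm_x^2/2$ per site, where $m_x$ is the contact probability at $x$ just before its weight is inserted. It remains to prove that $m_x\approx p$ in $L^2(\bbP)$. As the Gibbs measure averages to the lifted free field, we may discard any event of free field probability $o(p^2)$. After that, it suffices to condition on the field outside one box around $x$.

Martingales of tilted measures are the basis of Eldan's stochastic localization \cite{E}, and our steps are linear tilts in the sense of Chen and Eldan \cite[Section 2.4]{CE}. Here the tilts are driven by the disorder itself. Estimating $\log Z$ through squared one-site marginals is familiar for directed polymers \cite{CSY}. The Gaussian estimates \eqref{eq:g1} and \eqref{eq:g3} below adapt ideas from \cite[Section 6]{GL1}, and are proved here in full.

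\subsubsection{Structure of the paper}
Section~\ref{sec:up} contains the upper bounds, Section~\ref{sec:mart} the martingale, and Section~\ref{sec:low} the lower bounds.

\subsection{Standard facts about the free field}\label{sec:facts}
Let $G$ be the Green function of the random walk that jumps at rate one along each edge of $\bbZ^d$, and let $G_B$ be that of the walk killed on leaving $B$. Set $\sigma^2:=G(0,0)$. We have (see \cite{LL})
\begin{equation}\label{eq:green}
0\le G_B(x,y)\le G(x,y)\le C_0(1+|x-y|)^{2-d},
\end{equation}
with $C_0=C_0(d)$. If $B=x+\{-R,\dots,R\}^d$, stopping the walk when it leaves $B$ gives
\begin{equation}\label{eq:box}
0\le\sigma^2-G_B(x,x)\le C_0/R .
\end{equation}
The covariance of $\bP_N$ is $G_V$. Given the field outside a set $B\subset V$, the field in $B$ is Gaussian with covariance $G_B$. In particular, the variance of $\phi_y$ given all the other values is $1/(2d)$.

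\section{Annealing: upper bound on the free energy}\label{sec:up}

Let $b_x=b(\omega_x)$ be integrable and centered. By Jensen's inequality and independence,
\[
\bbE\log Z_N=\bbE\log\big(Z_Ne^{-\sum_{x\in V}b_x}\big)
\le\log\bP_N\Big[\prod_{x\in V}\bbE\big[e^{-b_x}(e^h\xi_x)^{\delta_x}\big]\Big].
\]
Hence
\begin{equation}\label{eq:up}
\tf(\beta,h)\le\log\max\big(\bbE[e^{-b_0}],\ e^h\,\bbE[\xi e^{-b_0}]\big).
\end{equation}
The choice $b_0=0$ gives $\tf\le h$ for $h>0$. For Gaussian disorder and $b_0=h\omega_0/\beta$, both entries of the maximum equal $\exp(h^2/(2\beta^2))$. This proves the upper bound in (ii).

In general take $b_0=s(\xi-1)$, which is at least $-1$ for $s\in(0,1]$. As $s\searrow0$, dominated convergence gives
\[
\bbE[e^{-b_0}]=1+\big(v/2+o(1)\big)s^2,\qquad \bbE[\xi e^{-b_0}]=1-\big(v+o(1)\big)s .
\]
For $\gep>0$ and $s=(1+\gep)h/v$, the second entry in \eqref{eq:up} is less than one when $h$ is small. Letting $h\searrow0$ and then $\gep\searrow0$, we get $\limsup_{h\searrow0}\tf(\beta,h)/h^2\le1/(2v)$.

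\section{A martingale of Gibbs measures and a finite volume bound}\label{sec:mart}

We start with a single site, whose contact probability is $m$.

\begin{lemma}\label{lem:site}
For $m\in(0,1)$ there is a unique $a=a(m)\in[1,A]$ such that $D:=1-m+ma\xi$ satisfies
\begin{equation}\label{eq:a}
\bbE[1/D]=\bbE[a\xi/D]=1 .
\end{equation}
Set $\ell(m):=m\log a-\bbE\log D$ and $K:=2\max(Av,\log A)$. Then
\begin{equation}\label{eq:ell}
\ell(m)\le Km^2\quad\text{for all }m,\qquad\text{and}\qquad
\limsup_{m\searrow0}\frac{\ell(m)}{m^2}\le\frac v2 .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\bbE[1/D]$ is continuous in $(m,a)$ and strictly decreasing in $a$. At $a=1$ it is at least $1$, by Jensen's inequality. At $a=A$ it is at most $1$, because $1/D\le1-m+m/(a\xi)$ by convexity. So $\bbE[1/D]=1$ has a unique solution, which is continuous in $m$. The other identity follows from $(1-m)/D+ma\xi/D=1$.

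Jensen's inequality for the probability measure $\xi\,\dd\bbP$ gives
\[
1=\bbE[a\xi/D]\ge\frac a{\bbE[\xi D]}=\frac a{1-m+ma(1+v)},
\qquad\text{that is,}\qquad a-1\le\frac{avm}{1-m}.
\]
Thus $a\to1$ and $\log a\le(v+o(1))m$ as $m\searrow0$. Also $\log a\le Km$ for all $m$: use the last display for $m\le1/2$, and $a\le A$ otherwise. Finally,
\[
\bbE\log D=\bbE[\log D+1/D-1].
\]
The integrand on the right is nonnegative, which gives $\ell(m)\le Km^2$. Divided by $m^2$, it tends to $(\xi-1)^2/2$ as $m\searrow0$. So $\bbE\log D\ge(v/2-o(1))m^2$ by Fatou's lemma, and \eqref{eq:ell} follows.
\end{proof}

Fix $u>0$ and let $\bQ$ be the law of $(\phi_x+u)_{x\in V}$ under $\bP_N$. Label the sites of $V$ by $1,\dots,n$ in any order. Starting from $\mu_1:=\bQ$, define for $x=1,\dots,n$
\begin{gather*}
m_x:=\mu_x[\delta_x],\qquad a_x:=a(m_x),\qquad D_x:=1-m_x+m_xa_x\xi_x,\\
\dd\mu_{x+1}:=\frac{(a_x\xi_x)^{\delta_x}}{D_x}\,\dd\mu_x .
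\end{gather*}
Each $\mu_x$ is a probability measure with a positive density, so $m_x\in(0,1)$. It is measurable with respect to $\cG_x:=\sigma(\omega_y:y<x)$. By \eqref{eq:a}, the factor $(a_x\xi_x)^{\delta_x}/D_x$ has mean one given $\cG_x$, whether $\delta_x$ is $0$ or $1$. Hence, for every $f\in L^1(\bQ)$ that does not depend on $\omega$,
\begin{equation}\label{eq:mart}
(\mu_x[f])_{1\le x\le n+1}\ \text{ is a $(\cG_x)$-martingale with mean }\bQ[f].
\end{equation}

\begin{proposition}\label{prop:mart}
For all $N\ge2$, $u>0$ and $h$,
\[
\bbE\log Z_N\ge\sum_{x\in V}\bbE\big[hm_x-\ell(m_x)\big]-du^2(N-1)^{d-1}.
\]
\end{proposition}

\begin{proof}
With $\nu:=\mu_{n+1}$ we have
\[
Z_N=\nu\Big[\frac{\dd\bP_N}{\dd\bQ}\prod_{x\in V}D_x\,(e^h/a_x)^{\delta_x}\Big].
\]
By Jensen's inequality,
\[
\log Z_N\ge\sum_{x\in V}\Big((h-\log a_x)\,\nu[\delta_x]+\log D_x\Big)-\nu\Big[\log\frac{\dd\bQ}{\dd\bP_N}\Big].
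\]
By \eqref{eq:mart}, $\bbE[\nu[\delta_x]\mid\cG_x]=m_x$. So the term indexed by $x$ has conditional mean $hm_x-\ell(m_x)$. By \eqref{eq:mart} again, the subtracted term has mean $\bQ[\log(\dd\bQ/\dd\bP_N)]$. For a shifted Gaussian measure this is the energy of the shift, namely $u^2/2$ for each of the $2d(N-1)^{d-1}$ edges that leave $V$.
\end{proof}

\section{The contact probabilities and the lower bound on the free energy}\label{sec:low}

Let $p=p(u)$ be the probability that a Gaussian variable of mean $u$ and variance $\sigma^2$ lies in $[-1,1]$. Set $R:=\lceil u^7\rceil$. Call $x$ a \emph{bulk site} if the box $B:=x+\{-R,\dots,R\}^d$ is contained in $V$. As $u\to\infty$,
\begin{equation}\label{eq:p}
p=\exp\Big(-(1+o(1))\frac{u^2}{2\sigma^2}\Big)\qquad\text{and}\qquad|B|=p^{-o(1)} .
\end{equation}
All estimates as $u\to\infty$ in this section are uniform in $N$ and in the bulk site $x$. We write $\|\cdot\|_t$ for the norm of $L^t(\bbP)$.

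\begin{proposition}\label{prop:L2}
Suppose that $\bbE[(A\xi)^t]\le L<\infty$ for some $t>2$. Then $\|m_x/p-1\|_2\to0$ as $u\to\infty$, at a rate that depends only on $d$, $t$ and $L$.
\end{proposition}

We first show that this completes the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $h>0$. For fixed $u$, only $O(N^{d-1})$ sites are not in the bulk, and each contributes at least $-K$ in Proposition~\ref{prop:mart}. Hence, for every $u$,
\begin{equation}\label{eq:low}
\tf(\beta,h)\ge\inf_{N,\ x\text{ bulk}}\bbE\big[hm_x-\ell(m_x)\big].
\end{equation}

(i) Apply the second bound of \eqref{eq:ell} when $m_x\le2p$. Otherwise apply the first, together with $m_x\le2(m_x-p)$. By Proposition~\ref{prop:L2},
\[
\bbE[\ell(m_x)]\le\big(v/2+o(1)\big)\bbE[m_x^2]+4K\,\bbE[(m_x-p)^2]=\big(v/2+o(1)\big)p^2,
\]
and $\bbE[m_x]=(1+o(1))p$. For small $h$, choose $u$ so that $p=h/v$. Then \eqref{eq:low} gives $\tf\ge(1-o(1))h^2/(2v)$, which with Section~\ref{sec:up} proves \eqref{eq:sharp}. The bounds on all of $(0,1)$ follow because $\tf$ is nondecreasing in $h$ and $\tf\le h$.

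(ii) For Gaussian disorder, $A=1+v=e^{\beta^2}$. When $\beta\le1$ we thus have $K\le10\beta^2$, and we can take $t=3$ and $L=e^6$. So there is a small $p_0=p_0(d)>0$ such that $\bbE[m_x]\ge p/2$ and $\bbE[m_x^2]\le2p^2$ whenever $p\le p_0$. For these $p$, \eqref{eq:low} gives $\tf\ge hp/2-20\beta^2p^2$. The choice $p=\min(p_0,h/(80\beta^2))$ yields $\tf\ge hp/4$, and \eqref{eq:unif} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:L2}}
Let $\cF:=\sigma(\phi_y:y\in V\setminus B)$ and
\[
S:=\sum_{y\in B}\delta_y,\qquad q:=\bQ(\delta_x=1\mid\cF),\qquad r:=\bQ(S\ge1\mid\cF).
\]
The following estimates involve no disorder. They are proved in Section~\ref{sec:gauss}.

\begin{lemma}\label{lem:gauss}
There are $\kappa\in\mathbb N$ and $\eta>0$, depending only on $d$, such that for every $\gep\in(0,1)$ and $u\ge u_0(d,\gep)$,
\begin{gather}
\bQ(S>\kappa)\le p^3,\label{eq:g1}\\
\bQ(S\ge2)\le p^{1+\eta},\qquad\bQ[r^2]\le p^{1+\eta},\label{eq:g2}\\
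\bQ(|q-p|>\gep p)\le p^3.\label{eq:g3}
\end{gather}
\end{lemma}

\subsubsection*{Step 1: discarding unlikely fields}
Fix $\gep\in(0,1)$ and set
\[
\cE:=\{q\le(1+\gep)p,\ r\le\gep\}\in\cF,\qquad
\cU:=\{\delta_x=1\}\setminus\big(\cE\cap\{S\le\kappa\}\big).
\]
By Lemma~\ref{lem:gauss} and Markov's inequality,
\begin{align*}
\bQ(\cU)&\le\bQ(S>\kappa)+\bQ\big(q>(1+\gep)p\big)+\bQ\big[q\,\ind_{\{q\le2p,\ r>\gep\}}\big]\\
&\le2p^3+2\gep^{-2}p^{2+\eta}.
\end{align*}
The martingale property \eqref{eq:mart} now gives
\begin{equation}\label{eq:bad}
\|\mu_x(\cU)\|_2^2\le\bbE[\mu_x(\cU)]=\bQ(\cU)=o(p^2).
\end{equation}

\subsubsection*{Step 2: conditioning on the field outside the box}
Fix $\omega$. The density $\dd\mu_x/\dd\bQ$ is an $\cF$-measurable factor times
\[
W:=\prod_{y\in B,\ y<x}(a_y\xi_y)^{\delta_y}.
\]
The site $x$ carries no weight yet, so $W=1$ if $B\setminus\{x\}$ contains no contact. On $\{S\le\kappa\}$ we have
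\[
W\le M:=\max_{I\subset B,\ |I|\le\kappa}\ \prod_{y\in I}(A\xi_y).
\]
With $q':=\bQ(\delta_x=1,\,S\ge2\mid\cF)$, it follows that
\[
\mu_x(\delta_x=1,\,S\le\kappa\mid\cF)
=\frac{\bQ[W\delta_x\ind_{\{S\le\kappa\}}\mid\cF]}{\bQ[W\mid\cF]}
\le\frac{q+Mq'}{1-r}.
\]
Integrating over $\cE$ with respect to $\mu_x$, we obtain
\begin{equation}\label{eq:mx}
\frac{m_x}p\le\frac{\mu_x(\cU)}p+\frac{1+\gep+MY}{1-\gep},
\qquad\text{where } Y:=\frac{\mu_x[q'\ind_\cE]}p .
\end{equation}

\subsubsection*{Step 3: conclusion}
We have $0\le Y\le2$, because $q'\le q\le2p$ on $\cE$. By \eqref{eq:mart} and \eqref{eq:g2}, $\bbE[Y]\le\bQ(S\ge2)/p\le p^\eta$. Bounding the maximum in $M$ by a sum gives $\bbE[M^t]\le(1+L|B|)^\kappa=p^{-o(1)}$. H\"older's inequality with $1/t+1/t'=1/2$ therefore yields
\[
\|MY\|_2\le\|M\|_t\,\|Y\|_{t'}\le p^{-o(1)}\cdot2p^{\eta/t'}\longrightarrow0 .
\]
Together with \eqref{eq:bad} and \eqref{eq:mx}, this shows that $\|m_x/p\|_2\le\frac{1+\gep}{1-\gep}+o(1)$. On the other hand, \eqref{eq:mart} and \eqref{eq:g3} give $\bbE[m_x/p]=\bQ[q]/p\ge(1-\gep)(1-p^3)$. Hence
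\[
\|m_x/p-1\|_2^2\le\Big(\frac{1+\gep}{1-\gep}\Big)^2-2(1-\gep)+1+o(1).
\]
Since $\gep$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}\label{sec:gauss}
Fix $\theta>0$. If $X$ is Gaussian with mean $u>1$ and variance at most $\theta\sigma^2$, then by \eqref{eq:p}
\begin{equation}\label{eq:tail}
P(X\le1)\le\exp\Big(-\frac{(u-1)^2}{2\theta\sigma^2}\Big)=p^{1/\theta+o(1)} .
\end{equation}
We apply this to averages of the field: if several sites are contacts, the average of their heights is at most $1$.

\smallskip\noindent\emph{Proof of \eqref{eq:g1}.}
By \eqref{eq:green}, the number $k$ of sites $y$ with $G(0,y)>\sigma^2/8$ is finite. Take $\kappa:=8k$. The average of $\phi$ over $\kappa$ distinct sites has variance at most $\sigma^2/8+k\sigma^2/\kappa=\sigma^2/4$. A union bound gives $\bQ(S\ge\kappa)\le|B|^\kappa p^{4+o(1)}\le p^3$.

\smallskip\noindent\emph{Proof of \eqref{eq:g2}.}
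Let $\phi'$ be a copy of $\phi$ that agrees with it outside $B$ and is conditionally independent of it given $\cF$. Then $\bQ[r^2]$ is the probability that both $\phi$ and $\phi'$ have a contact in $B$. For $y,z\in B$, let $(X_1,X_2)$ be either $(\phi_y,\phi_z)$ with $y\ne z$, or $(\phi_y,\phi'_z)$. Conditioning on $\phi'$ and on $(\phi_w)_{w\ne y}$ shows that $\Var(X_1-X_2)\ge1/(2d)$. By the parallelogram identity,
\[
\Var\Big(\frac{X_1+X_2}2\Big)\le\sigma^2-\frac1{8d}=:\theta\sigma^2,\qquad\text{with }0<\theta<1 .
\]
By \eqref{eq:tail} and a union bound, both quantities in \eqref{eq:g2} are at most $|B|^2p^{1/\theta+o(1)}$. So any $\eta\in(0,1/\theta-1)$ will do.

\smallskip\noindent\emph{Proof of \eqref{eq:g3}.}
Given $\cF$, the variable $\phi_x$ is Gaussian with mean $\psi:=\bQ[\phi_x\mid\cF]$ and variance $\sigma_B^2:=G_B(x,x)$. In turn, $\psi$ is Gaussian with mean $u$ and variance $G_V(x,x)-\sigma_B^2\le\sigma^2-\sigma_B^2\le C_0u^{-7}$, by \eqref{eq:box}. Hence, for large $u$,
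\[
\bQ(|\psi-u|>u^{-2})\le2\exp\big(-u^3/(2C_0)\big)\le p^3 .
\]
When $|\psi-u|\le u^{-2}$, the logarithm of the ratio of the two Gaussian densities that define $q$ and $p$ is
\[
\log\frac\sigma{\sigma_B}+\frac{(z-u)^2}{2\sigma^2}-\frac{(z-\psi)^2}{2\sigma_B^2}=O(1/u),
\]
uniformly in $z\in[-1,1]$. On this event $q/p=1+O(1/u)$, which proves \eqref{eq:g3}. \qed

\end{document}
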